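\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rsc}{\mathrm{sc}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}

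\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A Short Proof of Maximality for Type A Galois Images}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be a complete non-singular variety over a number field $K$, and fix $i\ge 0$. The absolute Galois group $\Gal_K$ acts on the spaces $W_\ell:=H^i(\bar X,\Q_\ell)$, whose common dimension we call $n$. Suppose given $\Gal_K$-stable subspaces $V_\ell\subset W_\ell$ forming a compatible system. Write $\Gamma_\ell$ for the image of $\Gal_K$ in $\GL(V_\ell)$ and $\bG_\ell$ for its Zariski closure.

Serre's theorem on elliptic curves without complex multiplication \cite{Se72} suggests that $\Gamma_\ell$ is as large as possible for large $\ell$. To make this precise, let $\bG_\ell^{\rss}$ be the quotient of the identity component $\bG_\ell^\circ$ by its radical, and let $\bG_\ell^{\rsc}$ be the simply connected cover of $\bG_\ell^{\rss}$. Let $\Gamma_\ell^{\rss}$ be the image of $\Gamma_\ell\cap\bG_\ell^\circ(\Q_\ell)$ in $\bG_\ell^{\rss}(\Q_\ell)$, and let $\Gamma_\ell^{\rsc}$ be the inverse image of $\Gamma_\ell^{\rss}$ in $\bG_\ell^{\rsc}(\Q_\ell)$. Larsen \cite{La95} conjectured that $\Gamma_\ell^{\rsc}$ is hyperspecial for all large $\ell$, and proved it for a set of primes of density $1$. Here a \emph{hyperspecial} subgroup is the group of $\Z_\ell$-points of a reductive model over $\Z_\ell$. Such a subgroup is maximal compact, and a group which has a reductive model is unramified; see \cite[\S1]{Ma}.

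One says that $\bG_\ell$ is \emph{of type A} if $\bG_\ell^{\rsc}$ becomes a product of special linear groups over $\bar\Q_\ell$. The purpose of this paper is to give a simpler proof of the following theorem of Hui and Larsen \cite[Theorem~1]{HL16}.

\begin{thm}\label{main}
There is a constant $C$ such that for every prime $\ell>C$ with $\bG_\ell$ of type A, the group $\bG_\ell^{\rsc}$ is unramified over $\Q_\ell$, and $\Gamma_\ell^{\rsc}$ is a hyperspecial maximal compact subgroup of $\bG_\ell^{\rsc}(\Q_\ell)$.
\end{thm}

The proof in \cite{HL16} starts from the main theorem of \cite{Hu15}, which computes the semisimple rank of the (mod $\ell$) image by constructing an algebraic envelope for it. It then uses Nori's theory \cite{No}, ranks and dimensions of finite groups, Galois cohomology, Bruhat--Tits theory, and a lifting theorem of Vasiu \cite{Va}. The later papers \cite{HL20,Hu23} obtain further results from the method of envelopes.

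We use none of these tools. The key idea is that two properties of the (mod $\ell$) image suffice: it acts primitively in the standard projective representation of each simple factor, and it contains one element at which the roots satisfy no short multiplicative relation. A computation with elementary matrices then shows that the logarithms of its unipotent elements span the Lie algebra. The $\ell$-adic logarithms of their lifts give the reductive model, and a count of polynomial functions gives maximality. We verify the two properties by class field theory. The geometric input consists of the three standard facts (a)--(c) in \S2, which also underlie the construction of envelopes.

Several ingredients have precedents. Our treatment of characters and of imprimitive images follows Serre's treatment of Borel subgroups and Cartan normalizers in \cite{Se72}; determinants of subquotients are studied in the same spirit in \cite{LV}. Lemma~\ref{frob} is an elementary substitute for Serre's Frobenius tori \cite{letter}, combined with Hui's device of adjoining an abelian representation \cite{Hu13,Hu15}. Residual irreducibility in type A, for us an intermediate step, is obtained from envelopes in \cite{Hu23}. Spans of logarithms and products of one-parameter subgroups come from \cite{No}, and $\ell$-adic versions of these ideas appear in \cite{La10,FL}. The use of $\ell$th powers to fill out congruence subgroups goes back to \cite[Chap.~IV]{ALR}.

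\section{The Main Theorem}

For each $\ell$, fix an embedding $\bar\Q\subset\bar\Q_\ell$. Let $O$ be the valuation ring of $\bar\Q_\ell$ and $k=\bar\F_\ell$ its residue field. The sign $\equiv$, with no modulus, means equality in $k$.

Given integers $m_j\ge 2$, put
$$\bP:=\prod_j\PGL_{m_j},\qquad \fs:=\bigoplus_j\mathfrak{sl}_{m_j},\qquad d:=\dim\bP.$$
We always assume $\ell>2d$. A unipotent element $u\in\bP(k)$ lifts uniquely to a tuple of unipotent matrices, so it has a logarithm $\log u\in\fs(k)$, given by a terminating series, and $\log\Ad u=\ad\log u$. Let $\bD$ be the diagonal torus of $\bP$. Let $\Phi_N$ be the set of \emph{non-trivial} characters of $\bD$ which are products of at most $N$ roots, repetitions allowed.

A finite subgroup of $\GL_m(k)$ of order prime to $\ell$ lifts to characteristic zero. By Jordan's theorem \cite[36.13]{CR}, if $m\le d$, it therefore has a normal abelian subgroup of index at most $J=J(d)$. We take $J(d)$ to be non-decreasing and at least $2$.

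Call an element of $\bP(k)$ \emph{generic} if its semisimple part is conjugate to some $t\in\bD(k)$ with $\lambda(t)\ne1$ for all $\lambda\in\Phi_J$. Call a subgroup of $\bP(k)$ \emph{irreducible} if it preserves no non-zero proper subspace of any $k^{m_j}$. Call it \emph{primitive} if, in addition, no $k^{m_j}$ is a direct sum of two or more non-zero subspaces which it permutes.

\begin{lem}\label{span}
If a finite subgroup $\Delta\subset\bP(k)$ is primitive and contains a generic element, then the logarithms of its unipotent elements span $\fs(k)$.
\end{lem}

\begin{proof}
The semisimple part of an element of $\Delta$ is a power of that element. After conjugating, we may thus assume that $\Delta$ contains a generic $t\in\bD(k)$. Let $\fh$ be the $k$-span of the logarithms. It is stable under $\Ad\Delta$, hence under $\ad\log u=\log\Ad u$ for unipotent $u\in\Delta$, so it is a Lie algebra. The values of the roots at $t$ are distinct and different from $1$. Therefore $\fh$ is the sum of its diagonal part and certain root spaces. It suffices to show that all root spaces occur, since they generate $\fs(k)$.

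Fix $j$, put $m=m_j$, and let $H\subset\SL_m(k)$ be the inverse image of the $j$th projection of $\Delta$. The logarithms of the unipotent elements of $H$ span the $j$th projection $\fh_j$ of $\fh$. By Clifford's theorem and primitivity, $k^m$ is a sum of isomorphic irreducible modules under any normal subgroup of $H$. In particular, a normal abelian subgroup is scalar. Its index exceeds $J$, because the image of $t$ in $\PGL_m(k)$ has order greater than $J$. By Jordan's theorem, $H$ contains an element of order $\ell$. Its logarithm is not diagonal, so $\fh$ contains an elementary matrix $E_{ab}$, $a\ne b$, of the $j$th factor.

The unipotent elements of $H$ generate a normal subgroup, and they generate the same unital associative algebra as their logarithms. Hence $k^m$ is a sum of isomorphic irreducible $\fh_j$-modules. As $\fh_j$ contains a matrix of rank one, there is only one summand.

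Now fix any $b$, and consider the span of the basis vector $e_b$ and those $e_a$ for which $E_{ab}\in\fh$. It is $\fh_j$-stable, since $[E_{ca},E_{ab}]=E_{cb}$ for $c\ne b$. It is therefore all of $k^m$, and $E_{ab}\in\fh$ for every $a\ne b$.
\end{proof}

\begin{lem}\label{count}
If a subgroup $\Delta\subset\GL_d(\F_\ell)$ contains $d$ unipotent elements with linearly independent logarithms $y_1,\dots,y_d$, then $|\Delta|\ge(\ell/d^2)^d$.
\end{lem}

\begin{proof}
The polynomial map $\phi(s)=\exp(s_1y_1)\cdots\exp(s_dy_d)$ has degree less than $d$ in each variable and sends $\F_\ell^d$ into $\Delta$. Choose linear forms $\xi_a$ on matrices with $\xi_a(y_b)=\delta_{ab}$, and put $f_a(g)=\xi_a(g-1)$. Then $f_a(\phi(s))$ is $s_a$ plus terms of higher degree. Consider the functions
$$f_1^{e_1}\cdots f_d^{e_d},\qquad 0\le e_a<\ell/d^2.$$
Their composites with $\phi$ are linearly independent polynomials, since their parts of lowest degree are distinct monomials. These polynomials have degree less than $\ell$ in each variable, so they are independent as functions on $\F_\ell^d$. We have found at least $(\ell/d^2)^d$ linearly independent functions on $\Delta$.
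\end{proof}

The two lemmas give a criterion for $\ell$-adic groups.

\begin{thm}\label{local}
Let $\bG/\Q_\ell$ be connected semisimple of dimension $d$, with $\ell>(4d^2)^d$, and let $\Gamma\subset\bG(\Q_\ell)$ be a compact subgroup. Suppose that the adjoint group $\bG^{\ad}$ is identified over $\bar\Q_\ell$ with $\bP$, in such a way that the image $\Gamma^{\ad}$ of $\Gamma$ lies in $\bP(O)$. If the reduction $\Delta\subset\bP(k)$ of $\Gamma^{\ad}$ is primitive and contains a generic element, then the inverse image $\Gamma^{\rsc}$ of $\Gamma$ in $\bG^{\rsc}(\Q_\ell)$ is hyperspecial.
\end{thm}

\begin{proof}
Put $\fg=\Lie\bG$ and $M=\fs(O)\subset\fg\otimes\bar\Q_\ell$, and regard $\bG^{\ad}$ as a subgroup of $\GL(\fg)$. By compactness, $\Delta$ is finite. By Lemma~\ref{span}, there are $\gamma_1,\dots,\gamma_d\in\Gamma^{\ad}$ with unipotent reductions $u_a$ such that the $\log u_a$ form a basis of $\fs(k)$.

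We first construct the model. The characteristic polynomial of $\gamma_a-1$ on $\fg$ has coefficients in $\Q_\ell\cap O=\Z_\ell$, and all but the leading one vanish in $k$, so are divisible by $\ell$. By Cayley--Hamilton, $(\gamma_a-1)^d\in\ell\End M$. Thus
$$(\gamma_a-1)^r/r\in\ell^{\lfloor r/d\rfloor-\ord_\ell r}\End M.$$
The exponent tends to infinity, and it is positive for $r\ge d$ because $\ell>2d$. Hence the series $\log\gamma_a$ converges, preserves $M$, and reduces to $\ad\log u_a$. Since $\log\gamma_a=\ell^{-r}\log\gamma_a^{\ell^r}$ and $\gamma_a^{\ell^r}\to1$, we have $\log\gamma_a=\ad x_a$ with $x_a\in\fg$. As $\ad$ is injective on $\fs(k)$, it follows that $x_a$ lies in $M$ and reduces to $\log u_a$.

So $x_1,\dots,x_d$ is an $O$-basis of $M$ which lies in $\fg$. Consequently $\Lambda:=\fg\cap M=\bigoplus\Z_\ell x_a$ is a $\Gamma^{\ad}$-stable lattice with $\Lambda\otimes O=M$. Let $\cG$ be the schematic closure of $\bG^{\ad}$ in $\GL(\Lambda)$. Schematic closure commutes with flat base change, and $\bP_O$ is a flat closed subgroup scheme of $\GL(M)$, so $\cG_O=\bP_O$. By faithfully flat descent, $\cG$ is a semisimple group scheme over $\Z_\ell$. Clearly $\Gamma^{\ad}\subset\cG(\Z_\ell)$.

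Next we bound the index. For $r\ge1$, the kernel of $\cG(\Z/\ell^{r+1})\to\cG(\Z/\ell^r)$ has order $\ell^d$, by smoothness. The $\ad x_a$ are independent modulo $\ell$, so this kernel is generated by the elements
$$\gamma_a^{\ell^r}=\exp(\ell^r\ad x_a)\equiv1+\ell^r\ad x_a\pmod{\ell^{r+1}}.$$
Being closed, $\Gamma^{\ad}$ therefore contains the kernel of $\cG(\Z_\ell)\to\cG(\F_\ell)$. The order formulas for finite linear and unitary groups give $|\cG(\F_\ell)|\le(2\ell)^d$. Lemma~\ref{count}, applied in $\GL(\Lambda/\ell\Lambda)$, now yields
$$[\cG(\Z_\ell):\Gamma^{\ad}]\le(2d^2)^d.$$

Finally, let $\cG^{\rsc}\to\cG$ be the simply connected cover \cite[6.5.2]{Co}. This morphism is finite, so the inverse image of $\Gamma^{\ad}$ in $\bG^{\rsc}(\Q_\ell)$ lies in $\cG^{\rsc}(\Z_\ell)$. The index of $\Gamma^{\rsc}$ in this inverse image is at most the order of the center of $\bG$, which is at most $\prod m_j\le2^d$. Hence
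$$[\cG^{\rsc}(\Z_\ell):\Gamma^{\rsc}]\le(4d^2)^d<\ell,$$
and $\cG^{\rsc}(\Z_\ell)$ acts continuously on the cosets of $\Gamma^{\rsc}$ through a group of order prime to $\ell$. But $\cG^{\rsc}(\Z_\ell)$ is an extension of $\cG^{\rsc}(\F_\ell)$ by a pro-$\ell$ group, and $\cG^{\rsc}(\F_\ell)$ is generated by unipotent elements \cite[Theorem~12.4]{St}. The action is therefore trivial, and $\Gamma^{\rsc}=\cG^{\rsc}(\Z_\ell)$.
\end{proof}

We turn to Galois representations. For a prime $v$ of $K$, let $I_v$ be an inertia group and $F_v$ a Frobenius element. For $v\mid\ell$, let $\theta_r\colon I_v\to k^\times$ be a fundamental character of level $r$ \cite[\S1.7]{Se72}. It has order $\ell^r-1$, and we choose these characters so that $\theta_r=\theta_{rs}^{1+\ell^r+\dots+\ell^{r(s-1)}}$. Call a representation of $\Gal_K$ over $k$ \emph{$B$-bounded} if $I_v$ acts unipotently for all $v\nmid\ell$, and if for $v\mid\ell$ every composition factor under $I_v$ has the form
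$$\theta_r^{a_0+a_1\ell+\dots+a_{r-1}\ell^{r-1}},\qquad a_e\in\Z,\quad|a_e|\le B.$$
By repeating the digits $a_e$, one can replace $r$ by any multiple. Thus bounds add under tensor products. They are preserved under duals and subquotients.

Passing to a finite extension of $K$ leaves $\bG_\ell^{\rsc}$ unchanged and replaces the compact group $\Gamma_\ell^{\rsc}$ by a subgroup. If that subgroup is maximal compact, the two are equal. In proving Theorem~\ref{main}, we may therefore assume that $K$ is totally imaginary and that the following hold over $K$ and over each of its finite extensions.
\begin{enumerate}
\item[(a)] There is a finite set $S$ of primes such that for $v\notin S$ and $v\nmid\ell$, the space $W_\ell$ is unramified at $v$, and the characteristic polynomial of $F_v$ on it is rational and independent of $\ell$.
\item[(b)] The Zariski closure $\bL_\ell$ of the Galois image in $\GL(W_\ell)$ is connected for all $\ell$.
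\item[(c)] For all large $\ell$, the semisimplified reduction of $W_\ell$ is $i$-bounded.
\end{enumerate}
Here (a) is due to Deligne \cite[3.3.9]{De}. Serre's theorem that the kernel of $\Gal_K\to\bL_\ell/\bL_\ell^\circ$ is independent of $\ell$ \cite[6.14]{LP} gives (b). For (c) away from $\ell$, de Jong's alterations show that for each $v\in S$, one open subgroup of $I_v$ acts unipotently on $W_\ell$ for all $\ell$ prime to $v$ \cite[6.3.2]{Be}. At a prime $v\mid\ell$ of good reduction which is unramified over $\Q$, the digits of the dual of $H^i(\bar X,\F_\ell)$ lie in $[0,i]$ by \cite[Th\'eor\`eme~1.2]{Ca}.

By a \emph{Hecke character} we mean a homomorphism $\chi$ from the fractional ideals of $K$ to $\bar\Q^\times$ such that $\chi((x))=\prod_\tau\tau(x)^{n_\tau}$ for all $x\in K^\times$, where $\tau$ runs over the embeddings $K\to\bar\Q$ and the $n_\tau$ are fixed integers. Class field theory attaches to $\chi$ continuous characters $\chi_\ell\colon\Gal_K\to\bar\Q_\ell^\times$, unramified away from $\ell$, with $\chi_\ell(F_v)=\chi(v)$ \cite[Chap.~II]{ALR}. Let $h$ be the class number of $K$.

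\begin{lem}\label{char}
Fix $B$ and $c$.
\begin{enumerate}
\item[(i)] For large $\ell$, a $B$-bounded representation whose image has order at most $c$ is everywhere unramified.
\item[(ii)] Given $B$-bounded characters $\psi_\ell$ for infinitely many $\ell$, there is a Hecke character $\chi$ such that, for infinitely many of these $\ell$, we have $\psi_\ell(F_v)^h\equiv\chi(v)$ for all $v\nmid\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
If the trivial character is written with digits $|a_e|<\ell-1$, then all the digits vanish. Indeed, $\sum a_e\ell^e$ is divisible by $\ell^r-1$ and smaller in absolute value, so it is zero. Reducing modulo $\ell$ gives $a_0=0$, then $a_1=0$, and so on.

For (i), take $\ell>\max(c,cB+1)$. Multiplying digits by the order of the image, we see that the composition factors under $I_v$ are trivial for $v\mid\ell$, as they are for $v\nmid\ell$. The image has order prime to $\ell$, so every $I_v$ acts trivially.

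For (ii), take $\ell>2B+1$ unramified in $K$, and let $v\mid\ell$ have residue degree $f$. Frobenius acts on tame inertia by the $\ell^f$th power, so $\psi_\ell^{\ell^f}=\psi_\ell$ on $I_v$. This power shifts the digits cyclically by $f$ places. By the first paragraph, the digits have period $f$, and we may take $r=f$. Under local reciprocity, suitably normalized, the characters $\theta_f^{\ell^e}$ are given on units by the $f$ embeddings of the residue field in $k$ \cite[\S1.5]{Se72}. As $v$ varies, these are the reductions of the embeddings $\tau$. Since $\psi_\ell$ is unramified away from $\ell$, we may view it as a character of the ideals prime to $\ell$, and Artin reciprocity gives integers $|n_\tau|\le B$ with
$$\psi_\ell((x))\equiv\prod_\tau\tau(x)^{n_\tau}\qquad\text{for all $x\in K^\times$ prime to $\ell$.}$$
Restrict to an infinite set of $\ell$ on which $(n_\tau)$ is constant. If $x$ is a unit, the product is congruent to $1$ for infinitely many $\ell$, so it equals $1$. We may therefore define $\chi(\mathfrak a):=\prod_\tau\tau(x)^{n_\tau}$, where $\mathfrak a^h=(x)$. This Hecke character has the required property.
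\end{proof}

From now on, $\ell$ ranges over the primes for which $\bG_\ell^{\rss}$ is non-trivial and of type A. Its adjoint group becomes isomorphic, over a finite extension $E/\Q_\ell$, to a group $\bP$ which depends on $\ell$ but has $d\le n^2$. We can choose the isomorphism so that the Galois image lies in $\bP(O)$. Indeed, the groups $E^\times/(E^\times)^{m_j}$ are finite, so all of $\bP(E)$ lifts to $\prod\SL_{m_j}(E')$ for a finite extension $E'/E$. The inverse image there of the Galois image is compact, so it preserves a lattice in each $(E')^{m_j}$. Fixing such an isomorphism, we obtain a surjection $\bL_\ell\to\bP$ over $\bar\Q_\ell$ and a reduction
$$\pi_\ell\colon\Gal_K\to\bP(k).$$

\begin{lem}\label{frob}
Given a Hecke character $\chi$ and an integer $N\ge1$, there is a prime $v\notin S$ such that the following holds for all large $\ell$. If $t\in\bD(k)$ is conjugate to the semisimple part of $\pi_\ell(F_v)$, then $\lambda(t)\not\equiv\chi(v)$ for all $\lambda\in\Phi_N$.
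\end{lem}

\begin{proof}
We work over $\bar\Q_\ell$. Put $U_\ell=(\End W_\ell)^{\otimes N}$. For $(g,z)\in\bL_\ell\times\mathbb G_m$, let $\mu(g,z)$ be the multiplicity of $z$ as a root of the characteristic polynomial of $g$ on $U_\ell$. By (a), for $v\notin S$ the integer $\mu_v:=\mu(F_v,\chi(v))$ is the same for all $\ell$ prime to $v$. Choose $v$ to minimize $\mu_v$. The eigenvalues of $F_v$ on $U_\ell$ form a fixed finite set of algebraic numbers. We take $\ell$ prime to $v$ and so large that any of them which is congruent to $\chi(v)$ equals $\chi(v)$.

Let $\bH\subset\bL_\ell\times\mathbb G_m$ be the Zariski closure of the Galois image on $W_\ell\oplus\chi_\ell$. The condition $\mu\ge\mu_v$ is Zariski closed, so by Chebotarev's theorem it holds on all of $\bH$. As $\bH$ maps onto $\bL_\ell$, it contains $[\bL_\ell,\bL_\ell]\times1$ and is normalized by $\bL_\ell$. Let $\bT$ be a maximal torus of $\bL_\ell$ mapping onto $\bD$. By (b), the semisimple part of $F_v$ is conjugate to some $s\in\bT$. Then $(s,\chi(v))\in\bH$ and $\mu(s,\chi(v))=\mu_v$.

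Since $\Lie\bP$ is a quotient of $\Lie\bL_\ell\subset\End W_\ell$, every $\lambda\in\Phi_N$ pulls back to a weight of $\bT$ on $U_\ell$, so $\lambda(s)$ is an eigenvalue of $F_v$. The image of $s$ in $\bD$ reduces to $t$, up to the Weyl group, which preserves $\Phi_N$. By the choice of $\ell$, it is thus enough to show $\lambda(s)\ne\chi(v)$ for all $\lambda\in\Phi_N$.

Suppose $\lambda(s)=\chi(v)$. The maximal torus $\bT'=(\bT\cap[\bL_\ell,\bL_\ell])^\circ$ of the derived group maps onto $\bD$, so $\lambda$ is non-trivial on it. For $s'$ in a dense open subset of $\bT'$, we have $\lambda(ss')\ne\chi(v)$, and also $\omega(ss')\ne\chi(v)$ for each weight $\omega$ of $U_\ell$ with $\omega(s)\ne\chi(v)$. Then $(ss',\chi(v))$ is a point of $\bH$ at which $\mu<\mu_v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Theorem~\ref{local} to $\Gamma_\ell^{\rss}\subset\bG_\ell^{\rss}(\Q_\ell)$. Lemma~\ref{frob}, with $\chi=1$ and $N=J(n^2)$, shows that $\pi_\ell(\Gal_K)$ contains a generic element for large $\ell$. It remains to prove primitivity. The Galois module $\fs(k)$ is the reduction of a lattice in a subquotient of $\End W_\ell\otimes\bar\Q_\ell$. By (c) and the Brauer--Nesbitt theorem, it is $2i$-bounded for large $\ell$, and so is each $\End(k^{m_j})=k\oplus\mathfrak{sl}_{m_j}(k)$.

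Suppose that for infinitely many $\ell$, the group $\pi_\ell(\Gal_K)$ preserves a subspace $Y\subset k^m$ of dimension $r$, where $m=m_j$ and $0<r<m$. Let $\psi_\ell$ be the determinant of the Galois action on $\Hom(k^m/Y,Y)\subset\fs(k)$. It is $2in^2$-bounded. Take $\chi$ from Lemma~\ref{char}(ii), and then take $v$ from Lemma~\ref{frob} with $N=hn^2$. Let a matrix representing $\pi_\ell(F_v)$ on $k^m$ have eigenvalues $t_1,\dots,t_r$ on $Y$ and $t_{r+1},\dots,t_m$ on $k^m/Y$. For infinitely many $\ell$,
\begin{equation}\label{det}
\chi(v)\equiv\psi_\ell(F_v)^h=\prod_{a\le r<b}(t_a/t_b)^h.
\end{equation}
The right side is the value of a character in $\Phi_N$, contrary to Lemma~\ref{frob}. Thus $\pi_\ell(\Gal_K)$ is irreducible for large $\ell$. The same argument applies over any fixed finite extension of $K$.

Let $K'$ be the compositum of the everywhere unramified extensions of $K$ of degree at most $(n^2)!$. By the Hermite--Minkowski theorem, $K'/K$ is finite. Suppose that $\pi_\ell(\Gal_K)$ permutes the summands of a non-trivial decomposition of some $k^{m_j}$. The projectors onto the summands span a permutation representation inside $\End(k^{m_j})$, which is $2i$-bounded and has image of order at most $(n^2)!$. For large $\ell$, it is everywhere unramified by Lemma~\ref{char}(i). Then $\pi_\ell(\Gal_{K'})$ preserves each summand, which is impossible for large $\ell$ by irreducibility over $K'$.

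So $\Gamma_\ell^{\rsc}$ is hyperspecial for all large $\ell$. In particular it is maximal compact, and $\bG_\ell^{\rsc}$ is unramified.
\end{proof}

\section{An Extension and a Remark}

The proof did not use the compatibility of the subspaces $V_\ell$, and it used the variety $X$ only through (a)--(c). It therefore applies under local hypotheses of the kind considered in \cite{Hu23}.

\begin{cor}
Let $\{W_\ell\}$ be any system of continuous $n$-dimensional representations of $\Gal_K$ over $\Q_\ell$ satisfying {\rm(a)--(c)} for some $i$. For all large $\ell$ and every semisimple quotient $\bG$ of $\bL_\ell$ of type A, the inverse image in $\bG^{\rsc}(\Q_\ell)$ of the Galois image in $\bG(\Q_\ell)$ is hyperspecial.
\end{cor}

\begin{proof}
Conditions (a)--(c) persist over any finite extension of $K$, since large primes are unramified in it. If the assertion failed for infinitely many $\ell$, we could choose an offending quotient for each of them and run the proof of Theorem~\ref{main} with these quotients in place of $\bG_\ell^{\rss}$.
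\end{proof}

\begin{remark}
The argument does not settle Larsen's conjecture in other types. It depends on the non-triviality of the character in \eqref{det}: a non-empty proper subset of the weights of the standard representation of $\SL_m$ never has trivial product. This fails for $\Sp_4$, where determinants cannot detect a reduction contained in $\Sp_2\times\Sp_2$. The same obstruction is pointed out in \cite[\S1.1]{HL20}.
\end{remark}

\begin{thebibliography}{HL2}

\bibitem[Be]{Be}
Berthelot, Pierre:
Alt\'erations de vari\'et\'es alg\'ebriques (d'apr\`es A.~J. de Jong).
S\'eminaire Bourbaki, Exp.~815, \textit{Ast\'erisque} \textbf{241} (1997), 273--311.

\bibitem[Ca]{Ca}
Caruso, Xavier:
Conjecture de l'inertie mod\'er\'ee de Serre.
\textit{Invent.\ Math.} \textbf{171} (2008), 629--699.

\bibitem[Co]{Co}
Conrad, Brian:
Reductive group schemes.
Autour des sch\'emas en groupes, Vol.~I, Panor.\ Synth\`eses 42/43, Soc.\ Math.\ France, 2014, 93--444.

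\bibitem[CR]{CR}
Curtis, Charles W.; Reiner, Irving:
Representation theory of finite groups and associative algebras.
Interscience, New York, 1962.

\bibitem[De]{De}
Deligne, Pierre:
La conjecture de Weil. II.
\textit{Publ.\ Math.\ IH\'ES} \textbf{52} (1980), 137--252.

\bibitem[FL]{FL}
Finis, Tobias; Lapid, Erez:
An approximation principle for congruence subgroups.
\textit{J.\ Eur.\ Math.\ Soc.} \textbf{20} (2018); arXiv:1308.3604.

\bibitem[Hu1]{Hu13}
Hui, Chun Yin:
Monodromy of Galois representations and equal-rank subalgebra equivalence.
\textit{Math.\ Res.\ Lett.} \textbf{20} (2013), 705--728.

\bibitem[Hu2]{Hu15}
Hui, Chun Yin:
$\ell$-independence for compatible systems of (mod $\ell$) representations.
\textit{Compos.\ Math.} \textbf{151} (2015); arXiv:1305.2001.

\bibitem[Hu3]{Hu23}
Hui, Chun Yin:
Monodromy of subrepresentations and irreducibility of low degree automorphic Galois representations.
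\textit{J.\ Lond.\ Math.\ Soc.} \textbf{108} (2023); arXiv:2208.04002.

\bibitem[HL1]{HL16}
Hui, Chun Yin; Larsen, Michael:
Type A images of Galois representations and maximality.
\textit{Math.\ Z.} \textbf{284} (2016); arXiv:1305.1989.

\bibitem[HL2]{HL20}
Hui, Chun Yin; Larsen, Michael:
Maximality of Galois actions for abelian and hyper-K\"ahler varieties.
\textit{Duke Math.\ J.} \textbf{169} (2020), 1163--1207.

\bibitem[La1]{La95}
Larsen, Michael:
Maximality of Galois actions for compatible systems.
\textit{Duke Math.\ J.} \textbf{80} (1995), 601--630.

\bibitem[La2]{La10}
Larsen, Michael:
Exponential generation and largeness for compact $p$-adic Lie groups.
\textit{Algebra Number Theory} \textbf{4} (2010), 1029--1038.

\bibitem[LP]{LP}
Larsen, Michael; Pink, Richard:
On $\ell$-independence of algebraic monodromy groups in compatible systems of representations.
\textit{Invent.\ Math.} \textbf{107} (1992), 603--636.

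\bibitem[LV]{LV}
Larson, Eric; Vaintrob, Dmitry:
Determinants of subquotients of Galois representations associated with abelian varieties.
\textit{J.\ Inst.\ Math.\ Jussieu} \textbf{13} (2014); arXiv:1110.0255.

\bibitem[Ma]{Ma}
Maculan, Marco:
Maximality of hyperspecial compact subgroups avoiding Bruhat--Tits theory.
\textit{Ann.\ Inst.\ Fourier} \textbf{67} (2017); arXiv:1509.02449.

\bibitem[No]{No}
Nori, Madhav V.:
On subgroups of $\GL_n(\F_p)$.
\textit{Invent.\ Math.} \textbf{88} (1987), 257--275.

\bibitem[Se1]{ALR}
Serre, Jean-Pierre:
Abelian $l$-adic representations and elliptic curves.
W.~A. Benjamin, New York, 1968.

\bibitem[Se2]{Se72}
Serre, Jean-Pierre:
Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques.
\textit{Invent.\ Math.} \textbf{15} (1972), 259--331.

\bibitem[Se3]{letter}
Serre, Jean-Pierre:
Letter to K.~A. Ribet, January 1, 1981.
Collected Papers, Vol.~IV, no.~133.

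\bibitem[St]{St}
Steinberg, Robert:
Endomorphisms of linear algebraic groups.
\textit{Mem.\ Amer.\ Math.\ Soc.} \textbf{80} (1968).

\bibitem[Va]{Va}
Vasiu, Adrian:
Surjectivity criteria for $p$-adic representations. I.
\textit{Manuscripta Math.} \textbf{112} (2003), 325--355.

\end{thebibliography}
\end{document}
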